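# The optimal Lusin theorem for the squared distance function, and Lipschitz stability of the medial axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Crooks and Orlando showed that the squared distance to a closed set agrees with its $C^{1,1}$ lower transform of parameter $\lambda$ outside a neighbourhood of the medial axis. That neighbourhood can fill the whole domain. We compute the volume of the true exceptional set, with an error $O(\lambda^{-2})$ that is uniform over closed sets. For bounded domains we show that no function with the same $C^{1,1}$ bound does better, up to this error. We also prove that the normalised multiscale medial axis map, viewed as a measure, is Lipschitz stable under Hausdorff perturbations, uniformly in $\lambda$. It follows that the medial axis itself, weighted by the cube of the distance between nearest points, depends Lipschitz continuously on the set. No regularity is assumed, and the rates are optimal.

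## 1. Introduction

Let $n\ge2$ and let $K\subset\mathbb R^n$ be nonempty and closed. Write $d_K$ for the distance to $K$ and $K(z)$ for the set of points of $K$ nearest to $z$. Put
$$\rho_K(z)=\tfrac12\operatorname{diam}K(z),\qquad M_K=\{\rho_K>0\}.$$
The set $M_K$ is the medial axis. For $\lambda>0$, the *lower transform* and the *multiscale medial axis map* of [14] are
$$u_{\lambda,K}=\operatorname{co}\big[d_K^2+\lambda|\cdot|^2\big]-\lambda|\cdot|^2,\qquad m_{\lambda,K}=(1+\lambda)(d_K^2-u_{\lambda,K}),$$
where $\operatorname{co}$ is the convex envelope. We write $|S|$ for Lebesgue measure, $d_H$ for Hausdorff distance, and $B_R=B(0,R)$.

### 1.1. Known results

Zhang, Crooks and Orlando [14] showed that $\nabla u_{\lambda,K}$ is $2\max(1,\lambda)$-Lipschitz (Proposition 2.13). Their main results are the following.

1. **Weak Lusin theorem** (Theorem 3.3, Corollary 3.8). One has $u_{\lambda,K}=d_K^2$ outside $V_\lambda=\{\lambda\operatorname{dist}(\cdot,M_K)\le d_K\}$.
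2. **Convergence** (Theorem 3.23). As $\lambda\to\infty$, $m_{\lambda,K}(z)\to d_K^2(z)-\operatorname{dist}^2(z,\operatorname{conv}K(z))$ pointwise. No rate is given.
3. **Stability** (Theorem 4.3). For nearby compact sets, locally $|m_{\lambda,K}-m_{\lambda,L}|\le C(1+\lambda)d_H(K,L)$.

In [15] they extended the second result to semiconcave functions. They also showed that $u_{\lambda,K}=d_K^2$ at each point of twice differentiability once $\lambda$ is large.

The first result can be vacuous, because the medial axis of a convex $C^1$ domain can be dense in the domain (Santilli [13]). Kolasiński and Santilli [9, Theorem 1.4] proved a stronger regularity statement, valid also for uniformly convex $C^2$ norms. Where $d_K$ is bounded away from $0$ and $\infty$, $\nabla d_K$ is Lipschitz on the set of points whose minimising segment can be prolonged by a fixed factor. Azagra and Hajłasz [2] proved a $C^{1,1}$ Lusin theorem for convex functions. An exceptional volume of order $1/\lambda$ follows from standard volume comparison along characteristics, as in [3]. These results do not determine the least possible exceptional volume.

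For stability of the medial axis itself, the best results I know are these.

- Chazal and Lieutier [5] proved one-sided stability of a pruned medial axis.
- Lieutier and Wintraecken [11] proved two-sided $\frac12$-Hölder stability of another pruning, under a hypothesis on the critical values of $d_K$.
- Chazal, Cohen-Steiner and Mérigot [4] proved $\frac12$-Hölder stability in $L^1$ of the nearest-point projection, for all compact sets.
- Dal Poz Kouřimská, Lieutier and Wintraecken [6] proved Lipschitz stability when the perturbation is a small $C^{1,1}$ ambient diffeomorphism.

### 1.2. New results

**Theorem A (optimal Lusin theorem).** *Let $\Omega$ be any nonempty bounded open set, let $K=\mathbb R^n\setminus\Omega$, and put $J=\int_{M_K}2\rho_K\,d\mathcal H^{n-1}$. Then $J\le n|\Omega|$, and the following hold for every $\lambda>0$.*

*(a) The lower transform satisfies*
$$|\{u_{\lambda,K}\ne d_K^2\}|\le\frac J{1+\lambda}+\binom n2\frac{|\Omega|}{(1+\lambda)^2}.$$

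*(b) Every $w:\mathbb R^n\to\mathbb R$ with $w+\lambda|\cdot|^2$ convex satisfies*
$$|\{w\ne d_K^2\}|\ge\frac J\lambda-\frac{2n^2|\Omega|}{\lambda^2}.$$

*In particular, for $\lambda\ge1$,*
$$\Big|\inf_{\operatorname{Lip}(\nabla w)\le2\lambda}|\{w\ne d_K^2\}|-\frac J\lambda\Big|\le\frac{2n^2|\Omega|}{\lambda^2}.$$

The next two theorems concern arbitrary closed sets. A *gauge* is a nondecreasing left-continuous function $G:[0,\infty)\to[0,\infty)$ with $G(0)=0$. Set $W_G(\rho)=\int_{-\rho}^{\rho}G(s^2)\,ds$ and define the measures
$$\nu^G_{\lambda,K}=(1+\lambda)\,G(m_{\lambda,K})\,dx,\qquad \nu^G_{\infty,K}=W_G(\rho_K)\,\mathcal H^{n-1}\llcorner M_K .$$
The main examples are these.

| $G(m)$ | Object measured | $W_G(\rho)$ |
|---|---|---|
| $\mathbf 1_{m>0}$ | exceptional set | $2\rho$ |
| $\mathbf 1_{m>\tau^2}$ | superlevel set | $2(\rho-\tau)_+$ |
| $m$ | medial axis map | $\frac43\rho^3$ |
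| $(m-\tau^2)_+$ | thresholded map | $\frac23(\rho-\tau)_+^2(\rho+2\tau)$ |

A *test function* is a 1-Lipschitz function vanishing outside $B_1$. We use the local flat norm
$$\|\nu\|=\sup\Big\{\int\varphi\,d\nu:\ \varphi\text{ a test function}\Big\}.$$
Estimates in other balls follow by translation and scaling. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $n$.

**Theorem B (uniform rate of convergence).** *If $d_K(0)\le2$ and $1\le\lambda<\infty$, then for every gauge $G$,*
$$\|\nu^G_{\lambda,K}-\nu^G_{\infty,K}\|\le\frac{C\,G(9)}{1+\lambda}.$$

**Theorem C (stability uniform in the scale).** *Let $K,L$ be closed sets with $d_K(0)\le1$ and $\varepsilon=d_H(K,L)\le1$. Let $1\le\lambda\le\infty$.*

*(a) If $G(m)=(m-r)_+$ with $r\ge0$, then $\|\nu^G_{\lambda,K}-\nu^G_{\lambda,L}\|\le C\varepsilon$.*

*(b) If $G$ is a continuous concave gauge, then $\|\nu^G_{\lambda,K}-\nu^G_{\lambda,L}\|\le C\,G(\varepsilon)$.*

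*(c) For each sufficiently small $\varepsilon$ there is such a pair $K,L$ with $\|\nu^G_{\lambda,K}-\nu^G_{\lambda,L}\|\ge c\,G(\varepsilon)$ for all concave gauges $G$ and all $\lambda\in[1,\infty]$.*

For $G(m)=m$, the theorem of [14] bounds the quantity in (a) by $C(1+\lambda)^2\varepsilon$. Removing the factor $(1+\lambda)^2$ lets us reach $\lambda=\infty$.

**Corollary D.** *For $K,L,\varepsilon$ as in Theorem C and every $\beta>1$,*
$$\big\|\rho_K^\beta\,\mathcal H^{n-1}\llcorner M_K-\rho_L^\beta\,\mathcal H^{n-1}\llcorner M_L\big\|\le C_{n,\beta}\,\varepsilon^{\min\{1,(\beta-1)/2\}}.$$
*The exponent is optimal for every $\beta>1$, and continuity fails for $\beta=1$. Thus the weighted medial axis is Lipschitz stable exactly when $\beta\ge3$.*

For example, take any finite, possibly noisy, $\varepsilon$-sample of a compact set. Its Voronoi facets, with cubic weights, approximate the weighted medial axis with error $O(\varepsilon)$.

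A weak norm is unavoidable. Translating a two-point set shows that no modulus of continuity uniform in $\lambda$ holds pointwise or in total variation. Corollary D compares measures, so it does not contain the Hausdorff-distance statements of [6, 11]. It gives exponent $1$ for arbitrary Hausdorff perturbations of arbitrary sets.

**Method.** For finite $K$ we parametrise the exceptional set in two ways. One uses frusta of Voronoi cells and is adapted to $d_K^2$. The other uses the prisms of Edelsbrunner's mixed complex [7] and is adapted to $u_{\lambda,K}$. The values of $m_{\lambda,K}$ in the two parametrisations are ordered pointwise and have nearly the same distribution, so they nearly agree. When the points move, the leading terms in the variations of $d_K^2$ and $u_{\lambda,K}$ then cancel by symmetry.

### 1.3. Standard facts

**(F1)** The function $g(z)=\frac12(|z|^2-d_K^2(z))=\max_{p\in K}(z\cdot p-\frac12|p|^2)$ is convex, and $\partial g(z)=\operatorname{conv}K(z)$.

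**(F2)** For convex $g$, the set $\{\dim\partial g\ge k\}$ is countably $\mathcal H^{n-k}$-rectifiable [1]. Three distinct points on a sphere are affinely independent. Hence $\mathcal H^{n-1}\llcorner M_K$ is $\sigma$-finite, and $\{z:\#K(z)\ge3\}$ is $\mathcal H^{n-1}$-null.

**(F3)** A convex function $\Phi:\mathbb R^n\to\mathbb R$ has a second-order Taylor expansion almost everywhere. Its pointwise Hessian $D^2\Phi$ is the density of the absolutely continuous part of its distributional Hessian [8, Chapter 6]. If $S,T$ are Borel sets and $\nabla\Phi(x)\in T$ for almost every $x\in S$, then
$$\int_S\det D^2\Phi\le|T|.$$
This is the area formula, since $\nabla\Phi$ is injective where $\det D^2\Phi>0$; see [12, §4].

## 2. A representation formula

From now on $t=1/(1+\lambda)$, so $\lambda=(1-t)/t$. We abbreviate $d=d_K$, $f=d^2$, $u=u_{\lambda,K}$ and $m=(f-u)/t$. Formula (2.1) below is the familiar expression of $u$ as a double envelope of Lasry–Lions type [10, 14].

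**Lemma 1.** *Every $x\in\mathbb R^n$ has a unique representation*
$$x=(1-t)z+tb,\qquad b\in\operatorname{conv}K(z).$$
*The point $z=z(x)$ is the unique maximiser in*
$$u(x)=(1-t)\max_{z'}\big[f(z')-|x-z'|^2/t\big].\tag{2.1}$$
*Moreover $|x-z|\le t\,d(z)\le d(x)/\lambda$, $\ 0\le m\le f$, and*
$$m(x)=\min_{p\in K}\big\{|b-p|^2+\lambda\big(|z-p|^2-f(z)\big)\big\}.\tag{2.2}$$
*Consequently*
$$\{u=f\}=\{(1-t)z+tp:\ z\in\mathbb R^n,\ p\in K(z)\}.\tag{2.3}$$

*Proof.* The function $u$ is the supremum of the paraboloids $a-\lambda|\cdot-z|^2$ lying below $f$. For given $z$, the largest admissible $a$ is
$$\min_{p\in K}\min_y\big(|y-p|^2+\lambda|y-z|^2\big)=(1-t)f(z).$$
This gives (2.1). By (F1), the bracket in (2.1) is strongly concave in $z'$, and its optimality condition is $x\in(1-t)z+t\,\partial g(z)$. This proves existence and uniqueness.

Next, $|x-z|=t|z-b|\le t\,d(z)$, so $(1-t)d(z)\le d(x)$. We have $u\le f$, and taking $z'=x$ in (2.1) gives $m\le f$.

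Finally, $u(x)=(1-t)f(z)-t(1-t)|z-b|^2$, while
$$|x-p|^2=(1-t)|z-p|^2+t|b-p|^2-t(1-t)|z-b|^2 .$$
Subtracting and minimising over $p$ gives (2.2). Both terms in (2.2) are nonnegative, which gives (2.3). ∎

This recovers Theorem 3.3 of [14]. If $m(x)>0$, then $b\notin K(z)$. Hence $z\in M_K$ and $|z-b|<d(z)$, so $\operatorname{dist}(x,M_K)<d(x)/\lambda$.

We need three further observations.

**Two points.** If $\Pi$ is the bisector of $p\neq q$, then by Lemma 1 (or [14, Proposition 4.1]),
$$m_{\lambda,\{p,q\}}(x)=\big(\tfrac12|p-q|-\operatorname{dist}(x,\Pi)/t\big)_+^2.\tag{2.4}$$

**Continuity at fixed scale.** We have $d_K^2-d_L^2\le2d_K\,d_H(K,L)$. Using the maximiser for $K$ as a competitor in (2.1) for $L$ gives
$$u_{\lambda,K}(x)-u_{\lambda,L}(x)\le2d_K(x)\,d_H(K,L).\tag{2.5}$$

**Locality.** Suppose $\lambda\ge1$, $d(0)\le2$ and $x\in B_1$. Then $d(x)\le3$, $|z(x)|\le4$ and $d(z(x))\le6$. So both $K(x)$ and $K(z(x))$ lie in $\overline B_{10}$. By the uniqueness in Lemma 1, $m$ and $\rho_K$ are unchanged on $B_1$ if $K$ is replaced by a closed subset containing $K\cap\overline B_{10}$.

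## 3. Finite sets

In this section $K$ is finite, $d(0)\le2$ and $t\le\frac12$. No constant depends on the number or position of the points.

For an ordered pair $p\ne q$ in $K$, let $F_{pq}=\{z:K(z)=\{p,q\}\}$. This is a relatively open subset of the bisector. On the space of quadruples $(p,q,z,\sigma)$ with $z\in F_{pq}$ and $0<\sigma<1$, put $\rho=\frac12|p-q|$ and define the measure
$$d\omega=\rho\,d\mathcal H^{n-1}(z)\,d\sigma,$$
summed over ordered pairs. On this space define
$$X=z+t\sigma(p-z),\qquad Y=(1-t)z+t\Big(\frac{1+\sigma}2p+\frac{1-\sigma}2q\Big),\qquad h=(1-\sigma)^2\rho^2 .$$
Note that $p$ is the unique point of $K$ nearest to $X$, and that $z(Y)=z$. Finally, let
$$A=\{x:\#K(z(x))=1\},\qquad E=\{x:\#K(z(x))\ge3\}.$$
By (2.3), $m=0$ on $A$.

**Lemma 2.** *For every nonnegative or integrable Borel function $\psi$,*
$$\frac1t\int_{A^c}\psi\,dx=\int\psi(X)(1-t\sigma)^{n-1}d\omega,\tag{3.1}$$
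$$\frac1t\int_{A^c}\psi\,dx=\int\psi(Y)(1-t)^{n-1}d\omega+\frac1t\int_E\psi\,dx.\tag{3.2}$$

*Proof.* The Voronoi cell $V_p=\{z:p\in K(z)\}$ is a convex polyhedron with $p$ in its interior. Also $A\cap V_p=p+(1-t)(\operatorname{int}V_p-p)$. So each point of $\operatorname{int}V_p\setminus A$ is uniquely of the form $z+t\sigma(p-z)$ with $z\in\partial V_p$ and $0<\sigma\le1$, and every such point lies in $\operatorname{int}V_p\setminus A$. This holds for unbounded cells too.

Up to a set of dimension at most $n-2$, $\partial V_p$ is the disjoint union of the $F_{pq}$. The point $p$ is at distance $\rho$ from the bisector, so $(z,\sigma)\mapsto X$ has Jacobian $t\rho(1-t\sigma)^{n-1}$. This proves (3.1).

By the uniqueness in Lemma 1, $Y$ is injective, and its image is $A^c\setminus E$ up to a null set. Its Jacobian is $t\rho(1-t)^{n-1}$. This proves (3.2). ∎

We have
$$|X-z|,\ |Y-z|\le t\,d(z)\le t(|z|+2),\qquad\text{and hence}\qquad |z|\le2\min(|X|,|Y|)+2.\tag{3.3}$$
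The measure $\omega$ does not depend on $t$. Applying (3.1) with $t=\frac12$ and $\psi=\mathbf 1_{\overline B_{19}}$ gives the first bound below. The second then follows from (3.1) and (3.3):
$$\omega\{|z|\le12\}\le C,\qquad |\{m>0\}\cap B_1|\le Ct.\tag{3.4}$$
By (3.3) and (3.4), if $\chi$ is 1-Lipschitz and vanishes outside $B_5$, then for $k\in\{n-1,n\}$,
$$\int\Big(|\chi(X)(1-t\sigma)^k-\chi(z)|+|\chi(Y)(1-t)^k-\chi(z)|\Big)d\omega\le Ct.\tag{3.5}$$

The next lemma is the main estimate.

**Lemma 3.** *We have $m(Y)\le h\le m(X)$ and $|E\cap B_1|\le Ct^2$. For every $r\ge0$,*
$$\omega\{|z|\le4,\ m(Y)\le r<m(X)\}\le Ct.$$

*Proof.* Using $p$ as a competitor in (2.2) gives $m(Y)\le h$.

Since $f\le d^2_{\{p,q\}}$, we have $u\le u_{\lambda,\{p,q\}}$. The two squared distances agree at $X$, so $m(X)\ge m_{\lambda,\{p,q\}}(X)$. The point $X$ is at distance $t\sigma\rho$ from the bisector. By (2.4), $m_{\lambda,\{p,q\}}(X)=h$.

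Let $\chi(x)=\min\{1,(5-|x|)_+\}$. Compare (3.1) and (3.2) with $\psi=\chi$. By (3.5),
$$\frac1t\int_E\chi\le Ct,$$
which bounds $|E\cap B_1|$.

Now compare (3.1) and (3.2) with $\psi=\chi\mathbf 1_{m>r}$. By (3.5) and the last bound,
$$\int\chi(z)\big(\mathbf 1_{m(X)>r}-\mathbf 1_{m(Y)>r}\big)d\omega\le Ct.$$
The integrand is nonnegative because $m(Y)\le m(X)$. Since $\chi=1$ on $\overline B_4$, the last assertion follows. ∎

For a test function $\varphi$ and $r\ge0$, put
$$\Theta(x)=\varphi(x)\mathbf 1_{m(x)>r},\qquad \Theta_0(p,q,z,\sigma)=\varphi(z)\mathbf 1_{h>r}.$$
By Lemma 3, the three indicators $\mathbf 1_{m(X)>r}$, $\mathbf 1_{h>r}$ and $\mathbf 1_{m(Y)>r}$ agree on $\{|z|\le4\}$ outside a set of $\omega$-measure at most $Ct$. Together with (3.5), this gives for $k\in\{n-1,n\}$
$$\int\Big(|\Theta(X)(1-t\sigma)^k-\Theta_0|+|\Theta(Y)(1-t)^k-\Theta_0|\Big)d\omega\le Ct.\tag{3.6}$$
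Each facet occurs twice in $\omega$, and $\rho\int_0^1\mathbf 1_{h>r}\,d\sigma=(\rho-\sqrt r)_+$. Thus (3.1) and (3.6) yield
$$\Big|\frac1t\int_{\{m>r\}}\varphi\,dx-\int_{M_K}2(\rho_K-\sqrt r)_+\,\varphi\,d\mathcal H^{n-1}\Big|\le Ct.\tag{3.7}$$

## 4. Moving the points

**Proposition 4.** *Let $(p_i,v_i)$ be finitely many distinct pairs with $|v_i|\le\varepsilon$, and let $K_s=\{p_i+sv_i\}_i$. Suppose $d_{K_s}(0)\le2$ for $0\le s\le1$. Then for $1\le\lambda<\infty$, $r\ge0$ and $G(m)=(m-r)_+$,*
$$\|\nu^G_{\lambda,K_1}-\nu^G_{\lambda,K_0}\|\le C\varepsilon.$$

*Proof.* Fix a test function $\varphi$, and write $f_s,u_s,\Theta_s$ for the objects attached to $K_s$. By (2.5), $f_s(x)$ and $u_s(x)$ are Lipschitz in $s$, uniformly for $x\in B_1$. The chain rule and Fubini's theorem give
$$\int\varphi\,d(\nu^G_{\lambda,K_1}-\nu^G_{\lambda,K_0})=\int_0^1\frac1{t^2}\int\Theta_s\,(\partial_sf_s-\partial_su_s)\,dx\,ds.\tag{4.1}$$
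For almost every $s$, the points $p_i+sv_i$ are distinct and both derivatives exist for almost every $x$. Fix such an $s$. We use the notation of §3 for $K=K_s$, and write $v_p$ for the velocity of $p\in K$.

*Step 1: the derivatives.* If $x$ has the unique nearest point $p$, then
$$\partial_sf_s(x)=2(p-x)\cdot v_p.\tag{4.2}$$
For $u$, write $x=(1-t)z+t\sum_{p\in K(z)}\alpha_pp$, where $\alpha$ is a probability vector. Set
$$U(s',z')=(1-t)\Big[\sum_p\alpha_p\,|z'-p-(s'-s)v_p|^2-|x-z'|^2/t\Big].$$
This is a quadratic polynomial, strictly concave in $z'$. By (2.1), $u_{s'}(x)\le\max_{z'}U(s',z')$. At $s'=s$ the maximum is attained at $z'=z$ and equals $u_s(x)$. So a smooth function of $s'$ touches $u_{s'}(x)$ from above at $s$. Wherever $\partial_su_s(x)$ exists, it follows that
$$\partial_su_s(x)=\partial_{s'}U(s,z)=2(1-t)\sum_p\alpha_p\,(p-z)\cdot v_p.\tag{4.3}$$

*Step 2: cancellation.* Put $e_p=(p-z)\cdot v_p$ and $e_q=(q-z)\cdot v_q$. By (3.3), the functions $\Theta(X)$, $\Theta(Y)$ and $\Theta_0$ vanish unless $|z|\le4$. In that range $|e_p|,|e_q|\le6\varepsilon$. Recall that $\Theta=0$ on $A$.

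Since $p-X=(1-t\sigma)(p-z)$, formulas (3.1), (4.2) and (3.6) give
$$\frac1t\int\Theta\,\partial_sf_s\,dx=2\int\Theta(X)(1-t\sigma)^n e_p\,d\omega=2\int\Theta_0\,e_p\,d\omega+O(t\varepsilon).$$
On $E\cap B_1$ we have $|\partial_su_s|\le12\varepsilon$, and this set has measure at most $Ct^2$. Hence (3.2), (4.3) and (3.6) give
$$\frac1t\int\Theta\,\partial_su_s\,dx=2\int\Theta_0\Big(\frac{1+\sigma}2e_p+\frac{1-\sigma}2e_q\Big)d\omega+O(t\varepsilon).$$
The two main terms differ by
$$\int\Theta_0\,(1-\sigma)(e_p-e_q)\,d\omega.$$
This integral is zero, because exchanging $p$ and $q$ preserves both $\omega$ and $\Theta_0$. So the integrand of the $s$-integral in (4.1) is $O(\varepsilon)$, with a constant depending only on $n$. ∎

## 5. Arbitrary closed sets

To pass to the limit in (3.7) we need a qualitative convergence statement.

**Lemma 5.** *Let $K_\infty=K$ be compact, and let $K_j\subset K$ be increasing nonempty finite sets with dense union. Let $W\ge0$ be continuous on $[0,\infty)$ and zero near $0$. Put $\nu_j=W(\rho_{K_j})\mathcal H^{n-1}\llcorner M_{K_j}$ for $j\le\infty$. Then $\int\varphi\,d\nu_j\to\int\varphi\,d\nu_\infty$ for all $\varphi\in C_c(\mathbb R^n)$.*

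*Proof.* In this proof constants may depend on $K$ and $W$.

*Step 1: a density bound.* For finite $j$, the function $g_j$ of (F1) is piecewise affine, with gradient $p$ on $V_p$. Hence $\Delta g_j=2\rho_{K_j}\mathcal H^{n-1}\llcorner M_{K_j}$, and so $\nu_j\le C\Delta g_j$. Since $|\nabla g_j|\le C$, testing with a cutoff function gives $\nu_j(B(x,R))\le CR^{n-1}$ for every ball.

Let $\nu$ be any subsequential vague limit of $(\nu_j)$. It satisfies the same bound, so it vanishes on $\mathcal H^{n-1}$-null sets. By (F2), neither $\nu$ nor $\nu_\infty$ charges $Z=\{z:\#K(z)\ge3\}$.

*Step 2: local comparison.* Fix $\kappa>0$. We claim that every $z_0\notin Z$ has a neighbourhood on which
$$\nu\le\nu_\infty+2\kappa\,\mathcal H^{n-1}\llcorner M_K,\qquad \nu_\infty\le\nu+2\kappa\,\mathcal H^{n-1}\llcorner M_K.\tag{5.1}$$
Take $\eta>0$ so small that $W=0$ on $[0,\eta]$. Limits of nearest points are nearest points. So there are an open neighbourhood $U$ of $z_0$ and an index $j_0$ such that $K_j(z)$ lies in the open $\eta$-neighbourhood of $K(z_0)$ whenever $z\in U$ and $j_0\le j\le\infty$. If $K(z_0)$ is a single point, all these $\nu_j$ vanish on $U$, and the claim follows.

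Suppose $K(z_0)=\{p,q\}$. Put $\rho_0=\frac12|p-q|$ and require $\eta<\rho_0/2$. For $j_0\le j\le\infty$, enlarging $j_0$ if necessary, the sets $P_j=K_j\cap B(p,\eta)$ and $Q_j=K_j\cap B(q,\eta)$ are nonempty. Let
$$D_j=\tfrac12\big(d^2_{Q_j}-d^2_{P_j}\big).$$
Then $D_j\to D_\infty$ pointwise. By the formula in (F1), $D_j(z)-(p-q)\cdot z$ is $2\eta$-Lipschitz. So $D_j$ increases at rate at least $2(\rho_0-\eta)$ in the direction of $p-q$. Its zero set $\Gamma_j$ is therefore the graph of a function $\gamma_j$ over $(p-q)^\perp$, with
$$\operatorname{Lip}\gamma_j\le\frac{\eta}{\rho_0-\eta},\qquad\gamma_j\to\gamma_\infty\ \text{ pointwise}.$$

On $U\setminus\Gamma_j$ we have $\rho_{K_j}\le\eta$. On $U\cap\Gamma_j$ we have $|\rho_{K_j}-\rho_0|\le\eta$. Hence $\nu_j\llcorner U$ is carried by $\Gamma_j$, with density $W(\rho_{K_j})\sqrt{1+|\nabla\gamma_j|^2}$ in graph coordinates. If $\eta$ is small enough, this density is within $\kappa$ of $W(\rho_0)$. For $0\le\varphi\in C_c(U)$, dominated convergence then gives
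$$\Big|\int\varphi\,d\nu-\int\varphi\,d\nu_\infty\Big|\le2\kappa\int\varphi(y,\gamma_\infty(y))\,dy\le2\kappa\int_{\Gamma_\infty}\varphi\,d\mathcal H^{n-1}.$$
Since $U\cap\Gamma_\infty\subset M_K$, this proves (5.1) on $U$.

*Step 3: conclusion.* Countably many such neighbourhoods cover $Z^c$, so (5.1) holds on all Borel sets. Since $\mathcal H^{n-1}\llcorner M_K$ is $\sigma$-finite and $\kappa$ is arbitrary, $\nu=\nu_\infty$. ∎

**Proof of Theorem B.** By locality we may assume that $K$ is compact. Choose $K_j$ as in Lemma 5 with $d_{K_j}(0)\le2$. For $r\ge0$ and $\delta>0$ put
$$G_\delta(m)=\int_1^2\mathbf 1_{m>r+s\delta}\,ds.$$
This gauge is continuous, and $W_{G_\delta}$ is continuous and vanishes near $0$. Averaging (3.7) gives
$$\|\nu^{G_\delta}_{\lambda,K_j}-\nu^{G_\delta}_{\infty,K_j}\|\le Ct.$$
By (2.5) and Lemma 5, the same bound holds for $K$.

As $\delta\downarrow0$, $G_\delta$ increases to $\mathbf 1_{m>r}$. Apply monotone convergence to the test functions $\varphi_+$ and $\varphi_-$. This proves (3.7) for $K$ and every $r\ge0$.

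On $B_1$, both $m$ and $\rho_K^2$ are at most $d^2\le9$. On $[0,9]$, any gauge can be written as $G(m)=\int_{[0,9)}\mathbf 1_{m>r}\,dG(r)$, where the measure $dG$ has mass $G(9)$. Integrating (3.7) against $dG$ finishes the proof. ∎

**Proof of Theorem C(a) and (b).** By Theorem B it suffices to treat $\lambda<\infty$. Consider the compact set
$$\mathcal R=\{(p,q)\in K\times L:\ |p-q|\le\varepsilon,\ |p|\le11\}.$$
Its two projections contain $K\cap\overline B_{10}$ and $L\cap\overline B_{10}$ respectively. By locality, we may replace $K$ and $L$ by these projections.

Approximate $\mathcal R$ in Hausdorff distance by finite subsets, each containing a pair with $|p|\le1$. By (2.5) and the continuity of $G$, it suffices to prove the estimates for the two projections of such a subset. Proposition 4, with velocities $q-p$, gives (a).

For (b), first take $G(m)=\min(m,r)=m-(m-r)_+$. Part (a) bounds the norm of the difference by $C\varepsilon$, and (3.4) bounds it by $Cr$. So it is at most $C\min(\varepsilon,r)$.

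Every continuous concave gauge has the form
$$G(m)=am+\int_{(0,\infty)}\min(m,r)\,d\pi(r),$$
with $a\ge0$ and $\pi=-G''\ge0$. Integrating the previous bound gives
$$\|\nu^G_{\lambda,K}-\nu^G_{\lambda,L}\|\le C\Big(a\varepsilon+\int\min(\varepsilon,r)\,d\pi(r)\Big)=C\,G(\varepsilon).\qquad∎$$

**Proof of the estimate in Corollary D.** Take $G(m)=m^\theta$ with $\theta=(\beta-1)/2$, so that $W_G(\rho)=2\rho^\beta/\beta$. If $\theta\le1$, apply Theorem C(b). If $\theta>1$, integrate Theorem C(a) using
$$m^\theta=\theta(\theta-1)\int_0^9(m-r)_+\,r^{\theta-2}dr\qquad(0\le m\le9).\qquad∎$$

## 6. Proof of Theorem A

All the quantities in the theorem scale like volume, so assume $\Omega\subset B_{1/2}$.

Let $H=\frac12D^2f=I-D^2g$ be half the pointwise Hessian of $f$. Then $H\le I$ almost everywhere, and $H=0$ almost everywhere on $K$. Let $H_+$ and $H_-$ denote the traces of the positive and negative parts of $H$. Thus $0\le H_+\le n$.

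By (F3), the distribution $\frac12\Delta f$ equals $\operatorname{tr}H\,dx-\mu$, where $\mu\ge0$ is the singular part of $\Delta g$. Since $f$ has compact support,
$$J':=\mu(\mathbb R^n)=\int_\Omega\operatorname{tr}H\le n|\Omega|,\qquad \int H_-\le\int H_+\le n|\Omega|.\tag{6.1}$$
We prove (a) and (b) with $J'$ in place of $J$, and then show that $J'=J$.

**Upper bound.** Let $\Phi(z)=\frac{1-t}2|z|^2+tg(z)$. For almost every $z\in\Omega$ we have $\nabla\Phi(z)=(1-t)z+tp$ with $p\in K(z)$. This point is at distance $(1-t)d(z)>0$ from $K$, so by (2.3) it lies in $\Omega\cap\{u=f\}$. Since $D^2g\ge0$, (F3) gives
$$|\Omega\cap\{u=f\}|\ge\int_\Omega\det\big((1-t)I+tD^2g\big)\ge(1-t)^n|\Omega|+t(1-t)^{n-1}\big(n|\Omega|-J'\big).$$
On $K$ we have $u=f=0$. Therefore
$$|\{u\ne f\}|\le tJ'+\big[1-(1-t)^n-nt(1-t)^{n-1}\big]|\Omega|.$$
The bracket is the probability of at least two successes in $n$ independent trials of probability $t$. It is at most $\binom n2t^2$, which proves (a) with $J'$.

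**Lower bound.** Let $w+\lambda|\cdot|^2$ be convex, and put $N=\{w\ne f\}$. We may assume $|N|\le J'/\lambda$, since otherwise there is nothing to prove.

The function $\Phi=\frac12|\cdot|^2+w/(2\lambda)$ is convex. Almost every point of $N^c$ is a density point of $N^c$ at which $w$ and $f$ both have second-order expansions. At such a point the expansions agree, so
$$\nabla\Phi(x)=x+\frac{\nabla f(x)}{2\lambda},\qquad D^2\Phi=I+\frac H\lambda\ge0.$$
The eigenvalues of $H$ therefore lie in $[-\lambda,1]$ there, and
$$\det\Big(I+\frac H\lambda\Big)\ge\Big(1+\frac{H_+}\lambda\Big)\Big(1-\frac{H_-}\lambda\Big)\ge1+\frac{\operatorname{tr}H}\lambda-\frac{nH_-}{\lambda^2}.$$
The field $\nabla f$ is bounded and has compact support. So for large $R$, the map $x\mapsto x+\nabla f(x)/(2\lambda)$ sends $B_R$ into itself. By (F3) and (6.1),
$$|B_R|\ge\int_{B_R\setminus N}\det\Big(I+\frac H\lambda\Big)\ge|B_R|-|N|+\frac{J'-n|N|}\lambda-\frac{n^2|\Omega|}{\lambda^2}.$$
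Since $|N|\le n|\Omega|/\lambda$, this gives $|N|\ge J'/\lambda-2n^2|\Omega|/\lambda^2$. That is (b) with $J'$.

**Identification of $J'$.** The two bounds, applied with $w=u$, show that $(1+\lambda)|\{m>0\}|\to J'$ as $\lambda\to\infty$.

Now apply Theorem B with $G=\mathbf 1_{m>0}$ and $\varphi=\min\{\frac12,(1-|x|)_+\}$. Both $\{m>0\}$ and $M_K$ lie in $\Omega$, where $\varphi=\frac12$. So the same limit equals $J$, and $J'=J$. ∎

The identity $J'=J$ says that $\nabla d_K^2$ has no Cantor part. That fact is known from the SBV theorem of Bianchini, De Lellis and Robyr [3], which we have not used.

## 7. Optimality

**The error term in Theorem A.** For the unit disc in $\mathbb R^2$ we have $J=0$. The Hessian of $f=(1-|x|)^2$ has the eigenvalue $-2(1-|x|)/|x|$, which is less than $-2\lambda$ for $0<|x|<t$. So every $w$ as in (b) differs from $f$ almost everywhere on a disc of area $\pi t^2$. Hence (a) is an equality in this case, and the order $\lambda^{-2}$ of the error cannot be improved.

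**The linear rates.** Let $K=\{\pm\mathbf e_1\}$ and $\varphi=\min\{|x_1|,(1-|x|)_+\}$. Then $\varphi=0$ on $M_K$. For $G(m)=m$, formula (2.4) gives $\int\varphi\,d\nu^G_{\lambda,K}\ge ct$. So the rate in Theorem B is optimal.

For $L=K+\varepsilon\mathbf e_1$ with $\varepsilon\le\frac14$, we have $\int_{M_L}\varphi\,\rho_L^\beta\,d\mathcal H^{n-1}\ge c\varepsilon$. So the exponent in Corollary D cannot exceed $1$.

**Proof of Theorem C(c).** For $0<\varepsilon<\frac14$, let
$$K=\{x_2=0\},\qquad P=\{x_1\in\sqrt\varepsilon\,\mathbb Z,\ x_2=\varepsilon\},\qquad L=K\cup P.$$
Then $d_H(K,L)=\varepsilon$. All the measures attached to the convex set $K$ vanish.

If $z_2\ge\frac14$, then
$$d_P^2(z)\le\frac\varepsilon4+(z_2-\varepsilon)^2<z_2^2,$$
so $L(z)=P(z)$. In this half-space $M_L$ consists of the walls $\Pi=\{x_1\in\sqrt\varepsilon(\mathbb Z+\frac12)\}$, and on them $\rho_L=\rho:=\sqrt\varepsilon/2$.

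If $x_2\ge\frac14$, the representation of Lemma 1 for $P$ has $z_2\ge x_2$. It is therefore also the representation for $L$, and it gives
$$m_{\lambda,L}(x)=\big(\rho-\operatorname{dist}(x,\Pi)/t\big)_+^2.$$
So in $\{x_2\ge\frac14\}$, for every $\lambda\le\infty$, the measure $\nu^G_{\lambda,L}$ is the product of a $2\rho$-periodic measure in $x_1$ and Lebesgue measure in the other variables. Concavity gives $G(s^2)\ge G(\varepsilon)s^2/\varepsilon$ for $s^2\le\varepsilon$. The mean density is therefore
$$\frac1{2\rho}\int_{-\rho}^{\rho}G(s^2)\,ds\ge\frac{G(\varepsilon)}{12}.$$
Testing with $\varphi=(\frac14-|x-\frac12\mathbf e_2|)_+$ gives $\|\nu^G_{\lambda,L}\|\ge c\,G(\varepsilon)$ once $\varepsilon$ is small in terms of $n$. ∎

Taking $G(m)=m^{(\beta-1)/2}$ shows that the exponent in Corollary D is optimal for $1<\beta\le3$. Taking $G=\mathbf 1_{m>0}$ shows that continuity fails for $\beta=1$. This completes the proof of Corollary D.
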